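\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cv}{\operatorname{cv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Cusp densities of knots and augmented 2--bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cusp densities of hyperbolic knots in the 3--sphere
are dense in the interval from $0$ to B\"or\"oczky's bound
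$0.853\ldots$, which is the largest interval possible.  This was
previously known only up to $0.6826\ldots$.  In particular, we answer a
question of Adams, Kaplan-Kelly, Moore, Shapiro, Sridhar and Wakefield
by finding knots whose densities approach the bound.  These can be
taken to be 2--bridge knots.  All our examples are Dehn fillings of
augmented links on which the maximal cusp can be located exactly.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The complement of a hyperbolic knot has a single cusp, which may be
expanded until it touches itself.  The fraction of the total volume
that lies in this maximal cusp is a knot invariant, the \emph{cusp
density}.  It is the density of a horoball packing, so by work of
B\"or\"oczky \cite{boroczky} and Meyerhoff \cite{meyerhoff} it is at
most
\[
 D=\frac{\sqrt3}{2v_3}=0.853\ldots,
\]
where $v_3$ is the volume of a regular ideal tetrahedron.  It is
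natural to ask whether knots obey any further restriction.

In this paper, we show that every number in $[0,D]$ is a limit of cusp
densities of knots in $S^3$.  Near the top of the interval the knots
may be chosen to be 2--bridge, and therefore alternating.

We use augmented links and Dehn filling, as Purcell did to study meridians in
\cite{purcell:slopes}.  There, crossing circles are added to a knot so
that the resulting link contains totally geodesic surfaces, coming from
reflections and from twice--punctured disks.  These surfaces determine
how far the cusp of the knotting strand can be expanded, and high Dehn
filling carries the answer back to knots.  Purcell applied this to
augmented 2--bridge links to produce meridians of length close to $4$.
We use related links to produce cusps that fill as much of the volume as
possible.

\subsection{Knots of high density}

The figure--8 knot has density exactly $D$.  Adams showed that the
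densities of cusped hyperbolic 3--manifolds are dense in $[0,D]$
\cite{adams:density}, and raised the corresponding problem for links
and knots in \cite{adams:survey}.  Adams, Kaplan-Kelly, Moore, Shapiro,
Sridhar and Wakefield solved it for links \cite{akmssw}.  For knots
they obtained the interval $[0,0.6826\ldots]$, and asked whether any
sequence of knots has densities approaching $D$.

A manifold has density near $D$ if it is built mostly from nearly
regular ideal tetrahedra, whose horoballs are nearly tangent.  Knots
built mostly from nearly regular tetrahedra are easy to find: take a
2--bridge knot whose continued fraction is a long string of $1$'s.  The
horoballs are the difficulty.  A knot has only one cusp, so a single
pair of horoballs that meet too early, anywhere in the manifold, shrinks
the cusp everywhere.  In the middle of these knots the horoballs become
tangent when the meridian has length close to $\sqrt3$.  We need the cusp
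to stay embedded up to that size near the two ends as well, where the
tetrahedra are far from regular.  Futer, Kalfagianni and Purcell have
estimated the cusp areas of all 2--bridge links \cite{fkp}, but their
upper and lower bounds differ by a large factor.

We show that the cusp does stay embedded if each end is closed off by a
crossing circle.  This gives 2--bridge knots with density approaching
$D$ (Theorem \ref{thm:2bridge}).  The triangulation we use is, away
from its ends, that of Sakuma and Weeks \cite{sakuma-weeks}, studied by
Gu\'eritaud and Futer \cite{gf}.  We describe its geometry by solutions
of the Markoff equation, following J{\o}rgensen \cite{jorgensen}; see
also \cite{aswy,bowditch}.  The new ingredient is an asymptotically
sharp lower bound on these solutions, Lemma \ref{lemma:traces}.

\subsection{Knots of intermediate density}

To reach the rest of the interval, we insert pieces of lower density
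without disturbing the maximal cusp.  We glue along totally geodesic
3--punctured spheres, as in the belted sums of Adams
\cite{adams:3-punct}.  The use of belted sums and chain links to lower
the density is taken from \cite{adams:density,akmssw}.  Our pieces are
cut from fully augmented links, where the cusps of the knotting strands
are embedded until the meridian has length $2$.  Because $\sqrt3<2$,
they never interfere.

We find that the densities of 2--bridge knots are dense in
$[0.409\ldots,D]$ (Theorem \ref{thm:2bridge}), and that the densities of
all knots are dense in $[0,D]$ (Theorem \ref{thm:all}).  The first
interval cannot be extended to $0$, since the densities of alternating
knots are bounded below, by work of Lackenby and Purcell \cite{lp}.

\subsection{Organization}

Section \ref{sec:links} explains how to assemble augmented links from
pieces, and how to pass from these links to knots.  Section
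\ref{sec:cap} uses a reflection surface to build a piece of low
density.  Section \ref{sec:blocks} builds pieces from tetrahedra,
assuming Lemma \ref{lemma:traces}.  The main theorems are deduced in
Section \ref{sec:density}, and Lemma \ref{lemma:traces} is proved in
Section \ref{sec:traces}.

\section{Assembling augmented links}
\label{sec:links}

\subsection{Blocks and caps}

Let $S$ be the 4--punctured sphere.  An \emph{open chain} is a row of
one or more unknots, each clasped once with the next.  That is, it is
an unknot or a linear connected sum of Hopf links.

\begin{define}
Let $X$ be a complete hyperbolic 3--manifold with totally geodesic
boundary, glued from finitely many convex ideal polyhedra.

We call $X$ a \emph{block} if it is homeomorphic to $S\times[0,1]$ with
a curve removed from each of $S\times\{0\}$ and $S\times\{1\}$, where
each curve separates two punctures from the other two.

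We call $X$ a \emph{cap} if it is homeomorphic to a 3--ball from which
we have removed two properly embedded arcs, an open chain in the
interior, and a curve on the boundary that separates the two ends of
each arc.

The annular cusps coming from the punctures of $S$, or from the two
arcs, are the \emph{strand cusps}.  Those coming from the removed
curves are the \emph{crossing cusps}.
\end{define}

Thus a block has two ends and a cap has one.  Each end consists of two
3--punctured spheres.  Each of these has one puncture on a crossing
cusp and two on strand cusps.

A cross section of an annular cusp is a Euclidean annulus with geodesic
boundary, so its two boundary curves have equal length.  Given $m>0$,
we choose the cross sections of the strand cusps for which this length
is $m$.  This places a horoball at each ideal vertex that lies on a
strand cusp.

\begin{define}
The number $m$ is \emph{admissible} for $X$ if, in each polyhedron,
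these horoballs have disjoint interiors, and each is disjoint from the
faces not incident to its vertex.  In this case $\cv_m(X)$ denotes the
total volume they occupy in the polyhedra.  It is half the area of the
cross sections.
\end{define}

\begin{lemma}
\label{lemma:assemble}
Given one or more blocks and at most one cap, we may glue them to obtain
the complement of a hyperbolic link $L=K\cup U$ in $S^3$.  Here $K$ is a
knot, formed from all the strand cusps, and $U$ is a split union of open
chains.  If $m$ is admissible for every piece $X$, then $K$ has an
embedded cusp of meridian length $m$ and volume $\sum_X\cv_m(X)$.
\end{lemma}

\begin{proof}
Any bijection between the punctures of two hyperbolic 3--punctured
spheres is induced by an isometry, and we may choose whether it
preserves orientation.  Arrange the pieces in a row, with the cap last
if there is one.  Glue adjacent ends by orientation reversing
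isometries that match the crossing cusps.

At each end that remains free, glue the two 3--punctured spheres to
each other in the same way.  Topologically, this attaches a ball
$D^2\times[0,1]$ with two vertical arcs and the curve
$\partial D^2\times\{1/2\}$ removed.  There are two choices for this
gluing, differing by a half twist, and they join the four strands in
pairs in two different ways.  At the first end of the row, choose a
pairing different from the one at the last end.  The strands then form
a single closed curve $K$.

We have joined two balls by a copy of $S^2\times[0,1]$, so the result is
a link complement in $S^3$.  The components other than $K$ are the chain
inside the cap, and the crossing circles formed from the crossing cusps.
The crossing circles lie on distinct level spheres.  Hence $U$ is a
split union of unknots and at most one longer open chain.

Cross sections of annular cusps with the same boundary length fit
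together into Euclidean tori, so the hyperbolic structure is complete.
If $m$ is admissible for all pieces, the horoballs meet the polyhedra in
disjoint standard neighborhoods of the ideal vertices, and these glue
to an embedded cusp about $K$.  The boundary curves of the annuli in
its cross section are meridians.
\end{proof}

\subsection{Filling}

For a hyperbolic link $L=K\cup U$, expand the cusp of $K$ until it
touches itself, ignoring the other cusps.  Let $m(K,L)$ be the length of
the meridian on this cusp, and let $d(K,L)$ be its volume divided by
$\vol(S^3-L)$.  When $U$ is empty we write $m(K)$ and $d(K)$.  So $d(K)$
is the cusp density.

The following standard argument is the one used in
\cite{purcell:slopes} and \cite{akmssw} to pass from links to knots.

\begin{lemma}
\label{lemma:fill}
Let $L=K\cup U$ be as in Lemma \ref{lemma:assemble}.  There are
hyperbolic knots $K_i$ in $S^3$, obtained by Dehn filling $U$, with
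\[
 \vol(S^3-K_i)\to\vol(S^3-L),\qquad m(K_i)\to m(K,L),\qquad
 d(K_i)\to d(K,L).
\]
If no cap was used, the $K_i$ are 2--bridge knots.
\end{lemma}

\begin{proof}
A component at the end of an open chain bounds a disk meeting the rest
of $U$ at most once.  So $1/k$ filling on this component returns $S^3$,
for any $k$, and does not change the link type of the rest of $U$.  By
induction, we may exclude finitely many slopes on each component of $U$
and still find a surgery on $U$ that yields $S^3$.  Choose a sequence of
such surgeries in which no slope is repeated on any component, and let
$K_i$ be the images of $K$.

If there is no cap, each filling reglues a level sphere by a power of a
Dehn twist.  Then $K_i$ consists of two trivial 2--string tangles joined
by a braid, so it is a 2--bridge knot.

By Thurston's hyperbolic Dehn surgery theorem (\cite{thurston}; see also
\cite[Chapter E]{bp}), $K_i$ is hyperbolic for large $i$ and the volumes
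converge.  Moreover the holonomy representations may be chosen to
converge to that of $S^3-L$, with images $\Gamma_i$ converging
geometrically to the link group $\Gamma$.  Normalize so that the
meridian of $K$ acts by $z\mapsto z+1$ in all these groups.  A longitude
then acts by translations $\ell_i\to\ell$.

In this normalization, $m(K_i)$ is the minimum of $|c|$ over the
matrices $\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ in
$\Gamma_i$ with $c\neq0$.  It is at least $1$ by Shimizu's lemma, and
the maximal cusp has volume $m(K_i)^2|\im\ell_i|/2$.  The same holds for
$\Gamma$.  So it is enough to show that $m(K_i)\to m(K,L)$.

Convergence of the representations gives $\limsup m(K_i)\le m(K,L)$.
Conversely, let $g_i\in\Gamma_i$ realize $m(K_i)$.  After multiplying on
both sides by peripheral translations, we may assume $g_i(\infty)$ and
$g_i^{-1}(\infty)$ are bounded.  The matrices $g_i$ are then bounded.
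Any limit of them lies in $\Gamma$ and has $|c|\ge1$.  Hence
$m(K,L)\le\liminf m(K_i)$.
\end{proof}

\section{A cap from a reflection surface}
\label{sec:cap}

Draw $n\ge4$ disjoint round circles in the projection plane, arranged in
a cycle.  Between each adjacent pair add a crossing circle, perpendicular
to the plane and encircling one strand of each.  The result is a fully
augmented link $J_n$, which is a closed chain of $2n$ components.
Reflection in the projection plane preserves it.

We recall the polyhedral decomposition of such a link, due to Agol and
D.~Thurston \cite[Appendix]{lackenby}; see also
\cite[Section 4]{purcell:slopes}.  Cutting along the reflection surface
and the crossing disks divides $S^3-J_n$ into two copies of a right
angled ideal polyhedron $P_n$.  The \emph{white} faces of $P_n$ come
from the reflection surface.  They lie over the circles of a packing,
which here is a ring of $n$ equal circles between two concentric ones.
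The \emph{shaded} faces come from the crossing disks.  Each lies over the
circle through the three points of tangency of an interstice.

The $3n$ points of tangency are the ideal vertices.  Each planar
component of $J_n$ corresponds to two vertices of $P_n$, namely the
points where one circle of the ring touches the two concentric circles.
Its meridian crosses each copy of $P_n$ once, from one white face to the
other.

Cut $S^3-J_n$ open along a single crossing disk, and call the result
$F_n$.  The two planar components that meet this disk become arcs.  The
$2n-3$ components disjoint from the disk form an open chain.  So $F_n$
is a cap.

\begin{proposition}
\label{prop:cap}
Every $m\le2$ is admissible for $F_n$, and
\[
 \cv_m(F_n)\le8,\qquad \vol(F_n)\ge3n.
\]
\end{proposition}

\begin{proof}
The horoballs we use are those of Futer and Purcell
\cite{futer-purcell}.  Send a vertex of $P_n$ to infinity, so that the
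two white faces there lie over parallel lines at distance $1$.  Call the
horoball of height $1$ the \emph{standard} horoball at this vertex.  On
a strand cusp it corresponds to $m=2$.

All other circles of the packing lie in the strip, so they have
curvature at least $2$.  The circle through the tangencies of three
mutually tangent circles of curvatures $k_1,k_2,k_3$ has curvature
$(k_1k_2+k_2k_3+k_3k_1)^{1/2}$.  This is at least $2$ unless two of the
three are lines.  So every face not incident to infinity lies on a
hemisphere of radius at most $1/2$, and misses the standard horoball.

Let $u$ be another vertex, where circles of curvatures $k_1,k_2$ touch.
Inversion in the unit circle about $u$ takes these to parallel lines at
distance $(k_1+k_2)/2\ge1$.  So the standard horoball at $u$ has
diameter $2/(k_1+k_2)\le1$.  Thus the standard horoballs have disjoint
interiors, and every $m\le2$ is admissible.

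The cross section of $P_n$ at infinity is a $1\times w$ rectangle.  Here
$w$ is the distance between the centers of two distinct circles of
diameter $1$ in the strip, so $w\ge1$.  Each standard horoball therefore
meets $P_n$ in volume at least $1/2$, and
$\vol(F_n)=2\vol(P_n)\ge3n$.

Finally, suppose the vertex at infinity is the point where a circle $R$
of the ring touches one of the concentric circles.  The two circles of
diameter $1$ are then the neighbors of $R$.  The other concentric
circle, of diameter $h\le1$ say, is tangent to both of them and to the
line $R$.  It touches that line at distance $\sqrt h$ from where each of
them does.  Hence $w\le2$.  The strand cusps of $F_n$ consist of eight
such rectangles, so they have volume at most $8$.
\end{proof}

\section{Blocks from tetrahedra}
\label{sec:blocks}

\subsection{Edge lengths}

Suppose two horoballs at the ends of a geodesic lie at signed distance
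$d$.  Following Penner \cite{penner}, we call $e^{d/2}$ the
\emph{$\lambda$--length} of the geodesic.  The horoballs have disjoint
interiors exactly when this is at least $1$.  Horoballs of diameters
$h,h'$ centered at $z,z'\in\CC$ give $\lambda$--length
$|z-z'|/\sqrt{hh'}$.  The horoball of height $1$ and one of diameter $h$
give $1/\sqrt h$.  These formulas imply the following well known facts.

In an ideal triangle with $\lambda$--lengths $a,b,c$, the horocyclic arc
at the vertex opposite $c$ has length $c/(ab)$.  Six positive numbers
are the $\lambda$--lengths of an ideal tetrahedron provided the three
products over pairs of opposite edges are the sides of a Euclidean
triangle.  The cross section at each vertex is similar to this triangle,
and the dihedral angle at an edge is the angle opposite the
corresponding product.

Faces with the same $\lambda$--lengths can be glued by an isometry that
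matches their horoballs.  Such gluings produce no shearing along the
edges, and the cross sections at the vertices fit together.  So to
obtain a complete structure with geodesic boundary, we need only check
that the dihedral angles sum to $2\pi$ at interior edges and to $\pi$ at
boundary edges.

\begin{lemma}
\label{lemma:tet}
If the $\lambda$--lengths of an ideal tetrahedron all lie in $[1,1.3]$,
then each horoball is disjoint from the opposite face.
\end{lemma}

\begin{proof}
Put the horoball at infinity, with height $1$.  The sides of the cross
section have length at most $1.3$.  Their ratios are at most
$1.3^2<\sqrt3$, so the largest angle lies in $[\pi/3,2\pi/3)$.  The
circumradius is then at most $1.3/\sqrt3<1$.  This is the radius of the
hemisphere containing the opposite face.
\end{proof}

\subsection{Cones and layers}

View $S$ as the quotient of $\RR^2-\ZZ^2$ by the group generated by the
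rotations through $\pi$ about lattice points.  A primitive vector $e$
determines two disjoint arcs in $S$, the arcs of \emph{slope} $e$.  Let
\[
 e_0=(1,0),\qquad e_1=(0,1),\qquad e_{j+1}=e_j+e_{j-1}.
\]
The arcs of slopes $e_{j-1},e_j,e_{j+1}$ form an ideal triangulation
$\tau_j$ of $S$.  It has four triangles, each with one side of each
slope.  We will assign a number $r_j$ to each slope, and give the arcs of
slope $e_j$ the $\lambda$--length $r_j/m$.  We use two kinds of pieces.

The arcs of slopes $e_{j-1}$ and $e_j$ cut $S$ into two parallelograms,
with diagonals of slopes $e_{j-2}$ and $e_{j+1}$.  Place a tetrahedron
over each, with the first diagonal below and the second above.  These
two tetrahedra form the \emph{layer} $\Delta_j$.  Its bottom is
triangulated by $\tau_{j-1}$ and its top by $\tau_j$.

Next, suppose the numbers assigned to the slopes of $\tau_j$ are the
sides of a Euclidean triangle $T$, and that one of these slopes, $e$, is
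assigned the number $2$.  For each triangle of $\tau_j$, take the ideal
tetrahedron spanned by infinity and a copy of $T$ in $\CC$, with
horoballs of diameter $m$ at the vertices of $T$.  Its bottom face has
the required $\lambda$--lengths.  Its dihedral angle at the bottom edge
over a side of $T$ is the angle of $T$ opposite that side.  Glue these
four tetrahedra along their vertical faces as prescribed by $\tau_j$,
except over the arcs of slope $e$.  We call the result the \emph{cone}
on $\tau_j$ with slope $e$.  Similar triangulations of a cusp appear in
\cite{gs}.

The cross section of the cone at infinity is the annulus obtained by
cutting $S$ along the arcs of slope $e$.  One corner of each type meets
at each of its vertices.  So the angle along each vertical edge is
$\pi$.  The four unglued faces form two 3--punctured spheres, one for
each arc of slope $e$.  At a vertex of $T$, the horocyclic arc in an
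unglued face has length $m/2$.  So the horocycles on the strand cusps
have length $m$, in agreement with Section \ref{sec:links}.

The horoballs in a cone satisfy the conditions for admissibility
whenever
\begin{equation}
\label{eq:cone}
 \text{$m\le2$, the sides of $T$ are at least $m$, and its altitudes
 exceed $1$.}
\end{equation}
Indeed, the horoballs are then Euclidean balls of radius at most $1$
with disjoint interiors, and none reaches the opposite vertical face.

Topologically, a layer is the region between two graphs over $S$,
pinched along the arcs of two slopes.  A cone is such a region too.  It
is pinched along the arcs of slope $e$, and the curve separating these
arcs is removed from its outer side.  Consider a stack of layers with a
cone at each end.  If no arc is pinched in every piece, the stack is
homeomorphic to $S\times[0,1]$ with a curve removed from each end.

\begin{proposition}
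\label{prop:oct}
There is a block $O$ for which every $m\le2$ is admissible, with
$\cv_m(O)=m^2$ and $\vol(O)=2v_8$.  Here $v_8=3.663\ldots$ is the volume
of a regular ideal octahedron.
\end{proposition}

\begin{proof}
Take $(r_0,r_1,r_2)=(2,2\sqrt2,2)$, so that $T$ is right isosceles and
\eqref{eq:cone} holds.  On one side of $\tau_1$ attach the cone with
slope $e_0$, and on the other the cone with slope $e_2$.  Four angles of
$\pi/2$ meet at each arc of slope $e_1$.  The other arcs lie on the
boundary, and four angles of $\pi/4$ meet at each.  So this is a block.

Each of its eight tetrahedra is a quarter of a regular octahedron.  When
$m=2$, the cross sections at the three vertices of $T$ have areas $1/2$,
$1/4$ and $1/4$.  So $\cv_2(O)=4$, and $\cv_m(O)$ is proportional to
$m^2$.
\end{proof}

The block $O$ is the part of a fully augmented 2--bridge link that lies
between two consecutive crossing circles.

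\subsection{Nearly regular blocks}

Let
\[
 \zeta=\frac{3+i\sqrt3}{2}=\sqrt3\,e^{i\pi/6},\qquad
 \kappa=\frac{\sqrt7-\sqrt3}{2}=0.4568\ldots.
\]
Put $\zeta_j=\zeta$ for even $j$ and $\zeta_j=\bar\zeta$ for odd $j$.
The $\zeta_j$ satisfy equations \eqref{eq:sum} and \eqref{eq:prod}
below, and they correspond to regular tetrahedra.  The next lemma
interpolates between them and the value $2$ needed for a cone.

\begin{lemma}
\label{lemma:traces}
For every large even $N$, there are complex numbers $x_0,\dots,x_{2N}$,
depending on $N$, with $x_{2N-j}=x_j$ and
\begin{align}
 x_{j-2}+x_{j+1}&=x_{j-1}x_j, \label{eq:sum}\\
 x_{j-2}\,x_{j+1}&=x_{j-1}^2+x_j^2 \label{eq:prod}
\end{align}
for $2\le j\le 2N-1$, such that the following hold.
\begin{enumerate}
\item $x_0=2$, $x_1=x_2-2i$, and $|x_j-\zeta_j|<1/4$ for $2\le j\le2N-2$.
\item $|x_j-\zeta_j|\le C\kappa^j$ for $0\le j\le N$, with $C$
 independent of $N$.
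\item The numbers $m_N=\min_j|x_j|$ tend to $\sqrt3$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

Part (3) is the essential point.  We postpone the proof to Section
\ref{sec:traces}, and first use the lemma to build a block.

\begin{proposition}
\label{prop:regular}
For every large even $N$, there is a block $Q_N$ for which $m_N$ is
admissible.  When $m=m_N$, the horoballs at the ends of some edge are
tangent.  As $N\to\infty$,
\[
 \vol(Q_N)=4v_3N+o(N),\qquad \cv_{m_N}(Q_N)=2\sqrt3\,N+o(N).
\]
\end{proposition}

\begin{proof}
Write $x_j=r_j\exp((-1)^j i\theta_j)$ with $r_j=|x_j|$, so that $r_0=2$
and $\theta_0=0$.  By part (1) of Lemma \ref{lemma:traces}, $x_1$ lies
within $1/4$ of $\zeta-2i$, and the other interior terms lie within
$1/4$ of $\zeta$ or $\bar\zeta$.  These three points are all more than
$1/4$ from the real axis and from the lines $\im z=\pm\re z$.  Hence we
may take
\[
 0<\theta_j<\pi/4\quad(1\le j\le2N-1),\qquad\text{and we have}\qquad
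 r_j<2.14 \text{ for all } j.
\]
We also have $m_N\le2$, and by part (3) we may assume $m_N>1.7$.

Stack the layers $\Delta_2,\dots,\Delta_{2N-1}$.  Attach the cone on
$\tau_1$ with slope $e_0$ below, and the cone on $\tau_{2N-1}$ with slope
$e_{2N}$ above.  No arc is pinched in every piece, so the result $Q_N$
has the topology of a block.

In a tetrahedron of $\Delta_j$, the products of opposite
$\lambda$--lengths are proportional to $r_{j-2}r_{j+1}$, $r_{j-1}^2$ and
$r_j^2$.  By \eqref{eq:prod}, these are the sides of the triangle formed
by the vectors $x_{j-1}^2$, $x_j^2$ and their sum.  The triangle is
nondegenerate, since $0<2\theta_{j-1}+2\theta_j<\pi$.  For even $j$, the
three vectors have arguments $-2\theta_{j-1}$, $2\theta_j$ and
$\theta_{j-2}-\theta_{j+1}$.  For odd $j$ the signs are reversed.  So the
dihedral angles are
\begin{align*}
 \alpha_j&=\pi-2\theta_{j-1}-2\theta_j &&\text{at slopes $e_{j-2}$ and $e_{j+1}$,}\\
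 \beta_j&=2\theta_j-\theta_{j-2}+\theta_{j+1} &&\text{at slope $e_{j-1}$,}\\
 \gamma_j&=2\theta_{j-1}+\theta_{j-2}-\theta_{j+1} &&\text{at slope $e_j$.}
\end{align*}
For both cones we may take $T$ to be the triangle with vertices
$0,x_1,x_2$, since $x_2-x_1=2i$.  Its angles opposite the sides
$r_0,r_1,r_2$ are $\theta_1+\theta_2$, $\pi/2-\theta_2$ and
$\pi/2-\theta_1$.

We now add up the angles.  At an arc of slope $e_j$, with
$3\le j\le2N-3$, the sum is
\[
 \alpha_{j-1}+2\gamma_j+2\beta_{j+1}+\alpha_{j+2}=2\pi .
\]
At slopes $e_0$, $e_1$ and $e_2$, using $\theta_0=0$, the sums are
\begin{align*}
 2(\theta_1+\theta_2)+\alpha_2&=\pi,\\
 2(\pi/2-\theta_2)+2\beta_2+\alpha_3&=2\pi,\\
 2(\pi/2-\theta_1)+2\gamma_2+2\beta_3+\alpha_4&=2\pi.
\end{align*}
The symmetry $x_{2N-j}=x_j$ gives the same sums at the other end.  The
arcs of slopes $e_0$ and $e_{2N}$ are the ones on the boundary.  Thus
$Q_N$ is a block.

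Now take $m=m_N$.  All $\lambda$--lengths in the layers lie in
$[1,1.3]$, and at least one equals $1$.  So Lemma \ref{lemma:tet} applies
to the layers.  The triangle $T$ has area $\re x_2>5/4$, and its sides
lie in $[m_N,2.14]$.  Its altitudes therefore exceed $1$, and
\eqref{eq:cone} holds.  Hence $m_N$ is admissible.

Finally, $Q_N$ has $4N+4$ tetrahedra.  Each contributes a bounded amount
to the volume and to the cusp volume.  Fix $\epsilon>0$.  By parts (2)
and (3) of Lemma \ref{lemma:traces}, for large $N$ all but a bounded
number of them have every $\lambda$--length within $\epsilon$ of $1$.  A
tetrahedron with all $\lambda$--lengths equal to $1$ is regular.  It has
volume $v_3$, and its four cross sections are unit equilateral
triangles, contributing $\sqrt3/2$ to the cusp volume.  Both estimates
follow by continuity.
\end{proof}

\section{Cusp densities fill the interval}
\label{sec:density}

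Suppose $L=K\cup U$ is assembled by Lemma \ref{lemma:assemble} from
$Q_N$, some copies of $O$, and at most one cap $F_n$.  Since $m_N\le2$,
it is admissible for every piece.  So $K$ has an embedded cusp with
meridian length $m_N$.  This cusp touches itself inside $Q_N$, so it is
maximal.  Therefore
\begin{equation}
\label{eq:density}
 m(K,L)=m_N,\qquad
 d(K,L)=\frac{\sum_X\cv_{m_N}(X)}{\sum_X\vol(X)},
\end{equation}
where the sums run over the pieces.

\begin{theorem}
\label{thm:2bridge}
For every $\delta$ with $3/(2v_8)\le\delta\le D$, there is a sequence of
hyperbolic 2--bridge knots whose cusp densities tend to $\delta$, whose
meridian lengths tend to $\sqrt3$, and whose volumes tend to infinity.
In particular, there are infinitely many knots with cusp density
arbitrarily close to $D$.
\end{theorem}

\begin{proof}
Fix $s\ge0$, and assemble a link from $Q_N$ and $\lfloor sN\rfloor$
copies of $O$.  By \eqref{eq:density} and Propositions \ref{prop:oct}
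and \ref{prop:regular}, as $N\to\infty$ we have $m(K,L)\to\sqrt3$ and
\[
 d(K,L)\to\frac{2\sqrt3+3s}{4v_3+2v_8s}.
\]
This limit equals $D$ when $s=0$, and takes every value in
$(3/(2v_8),D]$ as $s$ varies.  For each $N$, Lemma \ref{lemma:fill} gives
a 2--bridge knot whose density, meridian length and volume are within
$1/N$ of those of the link.  The left endpoint follows by a diagonal
argument.
\end{proof}

\begin{theorem}
\label{thm:all}
For every $\delta\in[0,D]$, there is a sequence of hyperbolic knots in
$S^3$ whose cusp densities tend to $\delta$, whose meridian lengths tend
to $\sqrt3$, and whose volumes tend to infinity.
\end{theorem}

\begin{proof}
By a diagonal argument, we may assume $0<\delta<D$.  By Proposition
\ref{prop:cap}, $\vol(F_n)\to\infty$.  So we may choose even integers
$N=N(n)\to\infty$ with
\[
 \frac{\vol(F_n)}{N}\to 4v_3\,\frac{D-\delta}{\delta}.
\]
Assemble a link from $Q_N$ and $F_n$.  The cap contributes at most $8$
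to the cusp volume.  So by \eqref{eq:density} and Proposition
\ref{prop:regular}, $m(K,L)\to\sqrt3$ and
\[
 d(K,L)\to\frac{2\sqrt3}{4v_3+4v_3(D-\delta)/\delta}=\delta .
\]
Now apply Lemma \ref{lemma:fill} as before.
\end{proof}

Together with B\"or\"oczky's bound, this gives the following.

\begin{corollary}
The closure of the set of cusp densities of hyperbolic knots in $S^3$ is
exactly $[0,D]$.
\end{corollary}

\section{The bound on the Markoff sequence}
\label{sec:traces}

We now prove Lemma \ref{lemma:traces}.  We first find a solution of
\eqref{eq:sum} on a half line that starts at $2$, converges to
$(\zeta_j)$, and stays outside the circle of radius $\sqrt3$.  We then
approximate it by finite symmetric solutions.

The solution on the half line lies on the stable manifold of a fixed
point of a polynomial map.  This way of viewing degenerate punctured
torus groups is developed by Cantat \cite{cantat}, and the boundary of
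the Maskit slice, where the first trace is $2$, is explored numerically
in \cite{msw}.  Our argument does not rely on these works.

Throughout, we write
\[
 \mu=\kappa^2=\frac{5-\sqrt{21}}{2},\qquad \omega=2-\zeta=e^{-i\pi/3}.
\]
Note that $\kappa+\kappa^{-1}=\sqrt7$ and $\mu+\mu^{-1}=5$.  Also
$\kappa<0.46$ and $\mu<0.21$.

\begin{lemma}
\label{lemma:series}
There are coefficients $c_{n,j}$, equal to $a_n$ for even $j$ and to
$b_n$ for odd $j$, such that the series
\[
 y_j(t)=\zeta_j+\sum_{n\ge1}c_{n,j}\,(\kappa^jt)^n
\]
satisfy \eqref{eq:sum}.  The first coefficients are
\[
 a_1=1,\quad b_1=\frac{5-i\sqrt3}{2\sqrt7},\quad
 a_2=\frac{39-5i\sqrt3}{252},\quad b_2=\frac{18-5i\sqrt3}{126},
\]
and $|a_n|,|b_n|\le1.6\cdot10^{1-n}$ for all $n$.
\end{lemma}

\begin{proof}
The constant terms satisfy \eqref{eq:sum}, since
$\zeta+\bar\zeta=\zeta\bar\zeta=3$.  With $k=\kappa^n$, comparing
coefficients of $t^n$ gives
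\begin{equation}
\label{eq:coeff}
 (1-\zeta_{j-1}k^2)\,c_{n,j}+(k^3-\zeta_jk)\,c_{n,j-1}
 =\sum_{p=1}^{n-1}\kappa^{n+p}\,c_{p,j}\,c_{n-p,j-1}.
\end{equation}
The two parities of $j$ give two linear equations for $a_n$ and $b_n$,
with determinant
\begin{equation}
\label{eq:det}
 (1-k^2)(1-5k^2+k^4).
\end{equation}
This vanishes for $n=1$, and the stated $a_1,b_1$ are a solution.  For
$n\ge2$ it is nonzero, so the remaining coefficients are determined.
For $n=2$ both right hand sides equal $\kappa^3b_1$, and we obtain
\[
 a_2=\frac{b_1(6+\zeta)}{18\sqrt7},\qquad
 b_2=\frac{b_1(6+\bar\zeta)}{18\sqrt7}.
\]
These are the stated values.

Let $C_n=\max(|a_n|,|b_n|)$.  Then $C_1=1$ and
$C_2=\sqrt{57}/(18\sqrt7)<0.16$.  For $n\ge3$ we have $k<0.1$, so
$1-\sqrt3k^2-\sqrt3k-k^3>0.8$.  Apply \eqref{eq:coeff} with the parity
for which $|c_{n,j}|=C_n$.  This gives
\[
 0.8\,C_n\le\sum_{p=1}^{n-1}\kappa^{n+p}C_pC_{n-p}.
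\]
Since $\kappa^4<0.045$ and $\kappa^5<0.021$, we get $C_3<0.016$.  For
$n\ge4$, induction gives
\[
 C_n\le\frac{1.6^2\cdot10^{2-n}\,\kappa^5}{0.8\,(1-\kappa)}
 <1.6\cdot10^{1-n}. \qedhere
\]
\end{proof}

In particular, the series converges for $|\kappa^jt|<10$.  If
$|\kappa^jt|\le1$, the terms with $n\ge3$ contribute at most
$0.018\,|\kappa^jt|^3$.  The terms with $n\ge2$ then contribute at most
$0.18\,|\kappa^jt|^2$.

\begin{lemma}
\label{lemma:halfline}
There is $t_0$ with $|t_0|<1$ such that $y_0(t_0)=2$, and
$|y_j(t_0)|>\sqrt3$ for all $j\ge0$.  Moreover
$|y_1(t_0)-\bar\zeta|<0.5$, and $|y_j(t_0)-\zeta_j|<0.22$ for $j\ge2$.
\end{lemma}

\begin{proof}
Put $t=\omega u$ and $a=\omega a_2=(6-11i\sqrt3)/126$.  For $|u|\le1$,
\[
 \frac{y_0(t)-2}{\omega}=u+au^2-1+E(u),\qquad |E(u)|\le0.018 .
\]
Let $u_*=0.93+0.12i$.  Then $u_*^2=0.8505+0.2232i$, and
$|u_*+au_*^2-1|<0.005$.  The disk $|u-u_*|\le0.04$ lies in the open unit
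disk.  On its boundary, the function above differs from $u-u_*$ by at
most
\[
 0.005+0.16\cdot0.04\cdot2+0.018<0.04 .
\]
By Rouch\'e's theorem it has a zero $u_0$ in this disk.  Thus
\[
 \re u_0>0.89,\qquad \im u_0>0.08,\qquad |u_0|<1 .
\]
Set $t_0=\omega u_0$, and write $y_j=y_j(t_0)$.  Then $y_0=2$, and for
all $j\ge0$,
\begin{equation}
\label{eq:approx}
 y_j=\zeta_j+\kappa^j\,\omega\, c_{1,j}\,u_0+E_j,\qquad
 |E_j|\le0.18\,\kappa^{2j}.
\end{equation}
Since $|c_{1,j}|=1$, this gives the stated bounds on $|y_j-\zeta_j|$.

To show $|y_j|>\sqrt3$ for $j\ge1$, it suffices to show
$\re(\bar\zeta_jy_j)>3$.  Suppose $j\ge2$ is even.  We have
$\bar\zeta\omega=-i\sqrt3$, so by \eqref{eq:approx},
\[
 \re(\bar\zeta y_j)-3\ \ge\ \sqrt3\,\kappa^j(\im u_0-0.18\,\kappa^j)
 \ >\ \sqrt3\,\kappa^j(0.08-0.18\cdot0.21)\ >\ 0 .
\]
Suppose $j$ is odd.  We have $\zeta\omega b_1=(3-2i\sqrt3)/\sqrt7$, and
\[
 \re(\zeta\omega b_1u_0)=\frac{3\re u_0+2\sqrt3\im u_0}{\sqrt7}>1 .
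\]
So $\re(\zeta y_j)-3>\kappa^j(1-\sqrt3\cdot0.18\cdot0.46)>0$.
\end{proof}

\begin{remark}
There is little room in this inequality.  The first moduli $|y_j(t_0)|$
are approximately $2$, $2.07$, $1.76$, $1.80$, $1.74$, $1.75$, to be
compared with $\sqrt3\approx1.73$.  The linear approximation
$y_0\approx\zeta+t$ would give $u_0=1$, which is real.  It is the
quadratic term that moves $u_0$ to the correct side of the real axis.
\end{remark}

We turn to finite solutions.  Let $\Psi$ be the square of the polynomial
map $(x,y,z)\mapsto(xy-z,x,y)$ of $\CC^3$.  For a solution of
\eqref{eq:sum}, it takes $(x_{j-1},x_j,x_{j+1})$ to
$(x_{j-3},x_{j-2},x_{j-1})$.  It fixes $p=(\bar\zeta,\zeta,\bar\zeta)$.
The curve
\[
 W(t)=\bigl(y_{-1}(t),\,y_0(t),\,y_1(t)\bigr)
\]
satisfies $W(0)=p$ and $\Psi(W(\mu t))=W(t)$.

Each root $k$ of \eqref{eq:det} gives a solution of the linearized
recurrence that is multiplied by $k^2$ every two steps.  So $d\Psi_p$ has
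eigenvalues $\mu^{-1}$, $1$ and $\mu$.  The vector
$v=W'(0)=(b_1/\kappa,1,b_1\kappa)$ has eigenvalue $\mu^{-1}$.  Reversing
the coordinates conjugates $\Psi$ to its inverse, so
$v'=(b_1\kappa,1,b_1/\kappa)$ has eigenvalue $\mu$.

Now define a second curve by
\[
 G(t)=\Bigl(q+\frac2q,\ q^2+2,\ q+\frac2q\Bigr),\qquad
 q=\bar\omega+\omega t .
\]
Direct computation shows that $G(0)=p$, that
\[
 G'(0)=\Bigl(\frac{5-i\sqrt3}2,\ 2,\ \frac{5-i\sqrt3}2\Bigr)=v+v',
\]
and that $G(t)$ satisfies the Markoff equation
\begin{equation}
\label{eq:markoff}
 x^2+y^2+z^2=xyz .
\end{equation}
The next lemma is a quantitative case of the inclination lemma from
hyperbolic dynamics.

\begin{lemma}
\label{lemma:shadow}
There is a constant $C$ such that, for all large $n$, all $0\le l\le n$
and all $|t|\le1$,
\[
 \bigl|\Psi^l(G(\mu^nt))-W(\mu^{n-l}t)\bigr|\le C\mu^n .
\]
\end{lemma}

\begin{proof}
Use the maximum norm in a basis of eigenvectors, so that $d\Psi_p$ has
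norm $\mu^{-1}$.  The constants below do not depend on $n$, $l$ or $t$.
Let $Z_l$ be the difference in the statement, and put
$R_l=Z_l-\mu^{n+l}tv'$.  Since $G'(0)-W'(0)=v'$, we have
$|R_0|\le C_0\mu^{2n}$.

Suppose that
\begin{equation}
\label{eq:boot}
 |Z_l|\le(|v'|+1)\,\mu^{n-l}.
\end{equation}
Then both points lie within a constant multiple of $\mu^{n-l}$ of $p$.
As $\Psi$ is a polynomial, $Z_{l+1}$ differs from $d\Psi_pZ_l$ by at most
a constant multiple of $\mu^{n-l}|Z_l|$.  Hence
\[
 |R_{l+1}|\le\mu^{-1}(1+C_1\mu^{n-l})\,|R_l|+C_1\mu^{2n}.
\]
In terms of $f_l=\mu^{l-2n}|R_l|$, this says
\[
 f_{l+1}\le(1+C_1\mu^{n-l})\,f_l+C_1\mu^{l+1}.
\]
The sums of $\mu^{n-l}$ and of $\mu^{l+1}$ over $0\le l<n$ are bounded
independently of $n$.  So there is $C_2$ such that $f_l\le C_2$ whenever
\eqref{eq:boot} holds at all earlier indices.  In that case
\[
 |Z_l|\le|v'|\,\mu^{n+l}+C_2\,\mu^{2n-l}.
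\]
Once $C_2\mu^n\le1$, this implies \eqref{eq:boot} at the index $l$.  By
induction the last inequality holds for all $l\le n$, and it gives
$|Z_l|\le(|v'|+C_2)\mu^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:traces}]
Let $N=2n$.  By Lemma \ref{lemma:shadow}, the middle coordinate of
$\Psi^n(G(\mu^nt))$ converges uniformly to $y_0(t)$ on the unit disk.
The limit is nonconstant, and takes the value $2$ at the interior point
$t_0$.  By Hurwitz's theorem, there are $t_n\to t_0$ at which this
coordinate equals $2$.  Define $x_{-1},\dots,x_{N+1}$ by
\[
 (x_{N-2l-1},\,x_{N-2l},\,x_{N-2l+1})=\Psi^l(G(\mu^nt_n)),\qquad
 0\le l\le n .
\]
Then $x_0=2$ and $x_{N+1}=x_{N-1}$, and \eqref{eq:sum} holds for
$1\le j\le N$.  Extend the sequence by $x_{2N-j}=x_j$.  Equation
\eqref{eq:sum} is unchanged when the order of the terms is reversed, so
it holds throughout.

The recurrence preserves \eqref{eq:markoff}, and the central triple lies
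on $G$.  So any three consecutive terms satisfy \eqref{eq:markoff}.
Multiplying \eqref{eq:sum} by $x_{j+1}$ now gives \eqref{eq:prod}.

By Lemma \ref{lemma:shadow}, $|x_j-y_j(t_n)|\le C\kappa^N$ for
$0\le j\le N$.  Since $|y_j(t_n)-\zeta_j|\le1.18\,\kappa^j$, part (2)
follows.  The functions $y_j$ with $j\ge0$ are uniformly Lipschitz on
the unit disk, so we also have
\begin{equation}
\label{eq:uniform}
 \max_{0\le j\le N}|x_j-y_j(t_0)|\to0\qquad\text{as }N\to\infty .
\end{equation}

By \eqref{eq:uniform} and Lemma \ref{lemma:halfline}, for large $N$ we
have $|x_j-\zeta_j|<1/4$ when $2\le j\le2N-2$, and $\im(x_2-x_1)>0$.
Since $x_0=2$, equation \eqref{eq:markoff} for $(x_0,x_1,x_2)$ reads
$(x_2-x_1)^2=-4$.  Thus $x_2-x_1=2i$, which proves part (1).

Finally, \eqref{eq:uniform} and the inequality $|y_j(t_0)|>\sqrt3$ give
$\liminf m_N\ge\sqrt3$.  On the other hand $m_N\le|x_N|$, which tends to
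$\sqrt3$ by part (2).  This proves part (3).
\end{proof}

\end{document}
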